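\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\usc}{u^{\mathrm{sc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Convolution Estimate with Applications to Support Identification in Schr\"odinger Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Zhang, Zheng and Zou proved that the convex support of a bounded potential in three dimensions, of one sign near the boundary of its support, is determined by each of three kinds of multi-frequency data: far fields for two opposite incident directions, far-field backscattering, and point-source backscattering. We give a short proof of all three results that needs no pointwise asymptotics of the total field. At imaginary wavenumbers, each measurement we use becomes a quadratic form after a suitable exponential weight is applied. Young's convolution inequality then shows that the Born term dominates. The proof uses neither convexity nor a condition on the imaginary part of the potential, and in general it recovers the convex hull of the support.

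\medskip
\noindent{\bf Keywords}: Inverse scattering, Schr\"odinger equation, convex support, Born approximation, backscattering, fixed-angle scattering.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification}: 35R30, 35P25, 81U40.
\end{abstract}

\section{Introduction}

Let $q\in L^\infty(\R^3)$ be a nonzero complex-valued potential whose essential support $K:=\supp q$ lies in the open ball $B_R$. An incident wave $\uin$ of wavenumber $\kappa>0$ produces a total field $u=\uin+\usc\in L^2_{\mathrm{loc}}(\R^3)$, governed by
\begin{equation}\label{direct}
(\Delta+\kappa^2)\usc=-qu\ \text{ in }\R^3,
\qquad
(\partial_r-i\kappa)\usc=o(r^{-1})\ \text{ as }r=|x|\to\infty,
\end{equation}
where the limit is uniform in $x/|x|$. For the plane wave $\uin(x)=e^{i\kappa d\cdot x}$ with $d\in\s^2$, the far-field pattern is
\[
u^\infty(\theta;d,\kappa):=\lim_{r\to\infty}re^{-i\kappa r}\usc(r\theta),\qquad\theta\in\s^2 .
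\]
Fix $0<\kappa_{\min}<\kappa_{\max}<\infty$. We study the following question.
\begin{itemize}
\item[\bf(IP)] Can $K$ be recovered from fixed-angle or backscattering measurements with $\kappa\in(\kappa_{\min},\kappa_{\max})$?
\end{itemize}

For fixed-angle data, Rakesh and Salo \cite{RaS} showed that two opposite incident directions determine a smooth real potential of compact support. For backscattering data, uniqueness of the potential is known under additional hypotheses, such as angular control \cite{RU}. Recovery of the convex hull of the support from the backscattering amplitude already appears in Stefanov's work \cite{St}, which goes through the wave equation; we refer to that paper for its hypotheses. Reading geometry from an exponential growth rate is the principle of Ikehata's enclosure method. Under jump conditions, that method gives the distance to a penetrable obstacle from time-domain backscattering \cite{I1}, and the convex hull of a perturbation of a potential from boundary data \cite{I2}. The results we reprove are Theorems 1.2 and 1.3 of Hu, Zhang, Zheng and Zou \cite{HZZZ}, which answer (IP) for nonsmooth complex potentials.

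Our only further hypothesis is the following.
\begin{itemize}
\item[] {\bf Assumption (S):} There are an open set $U\supset\partial K$ and a sign $\sigma\in\{1,-1\}$ such that $q=\sigma|q|$ a.e.\ in $U$.
\end{itemize}

\begin{remark}\label{rem:H}
Assumption {\rm(H)} of \cite{HZZZ} consists of {\rm(S)}, the condition $\operatorname{Im}q\ge0$, and the requirement that $K$ be the closure of a convex domain. Under {\rm(H)} we have $\conv K=K$, so the two theorems below contain those of \cite{HZZZ}.

The condition $\operatorname{Im}q\ge0$ serves there to make \eqref{direct} uniquely solvable for every $\kappa>0$. Without it, Lemma \ref{lem:mero} still gives unique solvability for all but finitely many $\kappa\in(\kappa_{\min},\kappa_{\max})$, and we do not use data at the exceptional values. The same lemma provides the meromorphic extensions in $\kappa$ that appear below.
\end{remark}

Write $h_K(\xi):=\max_{x\in K}\xi\cdot x$ for the support function of $K$.

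\begin{theorem}[Plane wave incidence]\label{th:plane}
If {\rm(S)} holds, then
\begin{equation}\label{formula1}
\lim_{\eta\to+\infty}\frac{\ln|u^\infty(\theta;d,i\eta)|}{\eta}=h_K(\theta-d)
\qquad\text{for all }\theta,d\in\s^2\text{ with }\theta\ne d.
\end{equation}
Among potentials satisfying {\rm(S)}, each of the following data sets, with $\kappa\in(\kappa_{\min},\kappa_{\max})$, determines $\conv K$:
\begin{itemize}
\item[\rm(i)] $u^\infty(\theta;\pm d_0,\kappa)$ for all $\theta\in\s^2$, where $d_0\in\s^2$ is fixed;
\item[\rm(ii)] $u^\infty(\theta;-\theta,\kappa)$ for all $\theta\in\s^2$.
\end{itemize}
\end{theorem}

For a point source at $y$ with $|y|=R$, the incident wave in \eqref{direct} is
\[
\uin(x)=\Phi_\kappa(x-y),\qquad\Phi_\kappa(x):=\frac{e^{i\kappa|x|}}{4\pi|x|},
\]
so that $(\Delta+\kappa^2+q)u=-\delta_y$. The scattered field $\usc(x;y,\kappa)$ is smooth near $x=y$, because $y\notin K$.

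\begin{theorem}[Point source incidence]\label{th:point}
If {\rm(S)} holds, then
\begin{equation}\label{formula2}
\lim_{\eta\to+\infty}\frac{\ln|\usc(y;y,i\eta)|}{\eta}=-2\dist(y,K)
\qquad\text{whenever }|y|=R.
\end{equation}
Among potentials satisfying {\rm(S)}, the values $\usc(y;y,\kappa)$ for $|y|=R$ and $\kappa\in(\kappa_{\min},\kappa_{\max})$ determine $\conv K$.
\end{theorem}

\medskip
\noindent{\bf Novelties and methods.}
We keep the plan of \cite{HZZZ}: continue the data to $\kappa=i\eta$, find their growth rate, and finish by convex geometry. The main work in \cite{HZZZ} is to prove that $u/\uin\to1$ in $L^\infty(B_R)$. Dividing by $\uin$ destroys the exponential decay of the Green function along a ray or a segment. That proof therefore needs an $L^2$ bound, an upgrade to $L^\infty$, and a volume estimate for the region of slow decay. These steps are carried out once with paraboloids and again with ellipsoids \cite[Theorems 3.5 and 4.1(iii)]{HZZZ}. Our argument differs in two ways.
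\begin{itemize}
\item[(a1)] We estimate only the measurement. For plane waves we use the weight $e^{\eta a\cdot x}$ with the \emph{midpoint} $a=(\theta+d)/2$ in place of $a=d$. This makes the incident and observing waves equal. Since $|a|<1$, the weighted Green function still decays in every direction, and its $L^1$ norm is $O(\eta^{-2})$. For both kinds of backscattering, $a=0$. One application of Young's inequality (Lemma \ref{lem:key}) thus replaces both pointwise asymptotic theorems.
\item[(a2)] The growth rate needs only an integrated error bound. In this form the Paley--Wiener-type theorem of \cite{HZZZ} follows in a few lines from Laplace's principle (Theorem \ref{th:growth}).
\end{itemize}
The tools are classical. Conjugating a resolvent by an exponential weight is the idea of Combes and Thomas \cite{CT}, and working in $L^2(|q|\,dx)$ is the Birman--Schwinger symmetrization. Bounding multiple scattering in $L^2$ by the incident wave is familiar from the enclosure method \cite{I1,I2}.

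\medskip
\noindent{\bf Organization.}
Section \ref{sec:growth} computes the growth rate. Theorem \ref{th:plane} is proved in Section \ref{sec:plane}, whose two lemmas are reused for Theorem \ref{th:point} in Section \ref{sec:point}. Section \ref{sec:end} comments on the scope of the argument.

\section{A Paley--Wiener-type theorem}\label{sec:growth}

The following version of Laplace's principle is the only step that uses the sign condition.

\begin{theorem}\label{th:growth}
Let $f\in L^1(\R^n)\setminus\{0\}$ have compact support $K$, and let $f=\sigma|f|$ a.e.\ in an open set $U\supset\partial K$, where $\sigma\in\{1,-1\}$. Let $\varphi:K\to\R$ be continuous and attain its maximum $\tau$ only on $\partial K$. Suppose that, as $\eta\to+\infty$,
\begin{equation}\label{hyp}
F(\eta)=\int_K fe^{\eta\varphi}\,dx+o\big(J(\eta)\big),
\qquad\text{where }J(\eta):=\int_K|f|e^{\eta\varphi}\,dx .
\end{equation}
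Then $\eta^{-1}\ln|F(\eta)|\to\tau$.
\end{theorem}

\begin{proof}
For $t<\tau$, the set $\{x\in K:\varphi(x)>t\}$ is nonempty and relatively open in $K=\supp f$. The integral $c_t$ of $|f|$ over this set is therefore positive, and
\[
c_te^{\eta t}\le J(\eta)\le\|f\|_{L^1}e^{\eta\tau},\qquad\eta>0.
\]
Hence $\eta^{-1}\ln J(\eta)\to\tau$. The compact set $K\setminus U$ contains no maximum point of $\varphi$, so $\varphi\le\tau'$ on it for some $\tau'<\tau$. Since $f-\sigma|f|$ vanishes a.e.\ in $U$,
\[
\Big|\int_K fe^{\eta\varphi}\,dx-\sigma J(\eta)\Big|\le2\|f\|_{L^1}e^{\eta\tau'}=o\big(J(\eta)\big).
\]
Thus $F(\eta)=(\sigma+o(1))J(\eta)$, and the claim follows.
\end{proof}

\begin{remark}
This contains \cite[Theorem 2.2]{HZZZ}, which concerns $F(\eta)=\int e^{\eta\varphi}\mathcal A(i\eta,\cdot)f\,dx$ with $K\subset B_r$, $\varphi\in C^1(B_r)$, $\nabla\varphi\ne0$, and $\mathcal A(i\eta,\cdot)\to1$ in $L^\infty(B_r)$. Such a $\varphi$ has no maximum in the interior of $K$, and the error in \eqref{hyp} is at most $\|\mathcal A(i\eta,\cdot)-1\|_{L^\infty(B_r)}J(\eta)$.
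\end{remark}

\section{Proof of Theorem \ref{th:plane}}\label{sec:plane}

We work in the Hilbert space $X:=L^2(K,|q|\,dx)$. For $f,g\in X$ and $\kappa\in\C$, put
\[
[f,g]:=\int_K qfg\,dx,\qquad T(\kappa)f:=\big(\Phi_\kappa*(qf)\big)\big|_K .
\]
The bracket is bilinear, and $|[f,g]|\le\|f\|_X\|g\|_X$ by the Cauchy--Schwarz inequality.

\subsection{Meromorphic extension to complex wavenumbers}

We quote two textbook facts.
\begin{itemize}
\item[(F1)] \emph{The free Helmholtz equation} \cite[Chapters 2 and 8]{CK}. Let $\kappa>0$ and let $f\in L^2(\R^3)$ have compact support. Then $\Phi_\kappa*f$ is the unique solution of $(\Delta+\kappa^2)v=-f$ that satisfies the radiation condition in \eqref{direct}. It lies in $H^2_{\mathrm{loc}}(\R^3)$, is smooth off $\supp f$, and has far-field pattern $(4\pi)^{-1}\int e^{-i\kappa\theta\cdot x}f(x)\,dx$.
\item[(F2)] \emph{The analytic Fredholm theorem} \cite[Theorem VI.14]{ReS}. Let $T(\kappa)$ be an entire family of compact operators on a Hilbert space, with $I-T(\kappa)$ invertible for some $\kappa$. Then $I-T(\kappa)$ is invertible outside a set with no accumulation point in $\C$, and its inverse is meromorphic.
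\end{itemize}

\begin{lemma}\label{lem:mero}
Outside a set $\mathcal I$ with no accumulation point in $\C$, the operator $I-T(\kappa)$ is invertible on $X$. For $\kappa\in(0,\infty)\setminus\mathcal I$, problem \eqref{direct} is uniquely solvable for both kinds of incident wave, and
\begin{align}
4\pi u^\infty(\theta;d,\kappa)&=\big[e^{-i\kappa\theta\cdot x},\,(I-T(\kappa))^{-1}e^{i\kappa d\cdot x}\big],\label{rep1}\\
\usc(y;y,\kappa)&=\big[\Phi_\kappa(\cdot-y),\,(I-T(\kappa))^{-1}\Phi_\kappa(\cdot-y)\big],\qquad|y|=R.\label{rep2}
\end{align}
The right-hand sides are meromorphic functions of $\kappa\in\C$.
\end{lemma}

\begin{proof}
The function $|x-z|^{-1}$ is square integrable on $K\times K$. Expanding $e^{i\kappa|x-z|}$ in powers of $\kappa$ therefore shows that $T(\kappa)$ is an entire family of Hilbert--Schmidt operators on $X$. By dominated convergence, the Hilbert--Schmidt norm of $T(i\eta)$ tends to $0$ as $\eta\to+\infty$. Hence (F2) applies.

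For $\kappa>0$, (F1) shows that \eqref{direct} is equivalent to $u=\uin+\Phi_\kappa*(qu)$. A solution of this equation restricts to a solution of $(I-T(\kappa))u=\uin$ in $X$. Conversely, the equation extends each solution in $X$ uniquely to $\R^3$. Taking the far field of $\usc=\Phi_\kappa*(qu)$, or its value at $y$, gives \eqref{rep1} and \eqref{rep2}. The plane waves and $\Phi_\kappa(\cdot-y)$ are entire $X$-valued functions of $\kappa$, so both expressions are meromorphic.
\end{proof}

By the identity theorem, each of these meromorphic functions is determined by its values on $(\kappa_{\min},\kappa_{\max})$ with any finite set removed.

\subsection{The Born term at imaginary wavenumbers}

The next estimate serves for all three kinds of data.

\begin{lemma}\label{lem:key}
Let $a\in\R^3$ with $|a|<1$, and let $\eta>0$ be so large that
\[
\varepsilon:=\frac{\|q\|_{L^\infty}}{\eta^2(1-|a|)^2}\le\frac12 .
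\]
Then $I-T(i\eta)$ is invertible, and every $w\in X$ satisfies
\begin{equation}\label{key}
\Big|\big[e^{\eta a\cdot x}w,\,(I-T(i\eta))^{-1}(e^{-\eta a\cdot x}w)\big]-\int_Kqw^2\,dx\Big|
\le2\varepsilon\int_K|q||w|^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be multiplication by $e^{\eta a\cdot x}$, which is bounded and invertible on $X$. The operator $S:=ET(i\eta)E^{-1}$ is given by $Sf=G*(qf)$, where
\[
G(x)=\frac{e^{\eta a\cdot x-\eta|x|}}{4\pi|x|},
\qquad
\|G\|_{L^1(\R^3)}\le\int_0^\infty re^{-\eta(1-|a|)r}\,dr=\frac1{\eta^2(1-|a|)^2}.
\]
Young's inequality gives
\[
\|Sf\|_X\le\|q\|_{L^\infty}^{1/2}\,\|G\|_{L^1}\,\|qf\|_{L^2}\le\varepsilon\|f\|_X .
\]
By the Neumann series, $I-S$ is invertible and $\|(I-S)^{-1}-I\|\le2\varepsilon$. Hence $I-T(i\eta)$ has the inverse $E^{-1}(I-S)^{-1}E$. Since $[Ef,E^{-1}g]=[f,g]$, the left-hand side of \eqref{key} equals
\[
\big|[w,(I-S)^{-1}w-w]\big|\le2\varepsilon\|w\|_X^2. \qedhere
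\]
\end{proof}

\subsection{Proof of Theorem \ref{th:plane}}

Let $\theta\ne d$ be unit vectors, and set
\[
a:=\frac{\theta+d}{2},\qquad w(x):=e^{\eta(\theta-d)\cdot x/2}.
\]
Then $|a|<1$, $e^{\eta a\cdot x}w=e^{\eta\theta\cdot x}$ and $e^{-\eta a\cdot x}w=e^{-\eta d\cdot x}$. By \eqref{rep1} and Lemma \ref{lem:key},
\begin{equation}\label{born1}
4\pi u^\infty(\theta;d,i\eta)=\int_Kqe^{\eta(\theta-d)\cdot x}\,dx+O(\eta^{-2})\int_K|q|e^{\eta(\theta-d)\cdot x}\,dx .
\end{equation}
The nonzero linear function $\varphi(x)=(\theta-d)\cdot x$ has no maximum in the interior of $K$. Theorem \ref{th:growth} with $f=q$ now yields \eqref{formula1}.

By Lemma \ref{lem:mero} and \eqref{formula1}, the data for a pair $\theta\ne d$ determine $h_K(\theta-d)$. Since $\conv K=\{x:v\cdot x\le h_K(v)\text{ for all }v\in\s^2\}$, it remains to recover $h_K$ on $\s^2$.

\smallskip
(i) Let $v\in\s^2$ with $v\cdot d_0\ne0$. Choose $d=\pm d_0$ with $v\cdot d<0$, and put $\theta:=d-2(v\cdot d)v\in\s^2$. Then $\theta-d=2|v\cdot d|\,v$, so the data determine $h_K(v)$. Such vectors $v$ are dense in $\s^2$, and $h_K$ is continuous.

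\smallskip
(ii) The pair $(\theta,-\theta)$ gives $h_K(2\theta)=2h_K(\theta)$ for every $\theta\in\s^2$. \qed

\section{Proof of Theorem \ref{th:point}}\label{sec:point}

Point sources require no further estimate. Only the geometric step changes.

\subsection{Convex hulls and distances}

The next lemma and its proof are those of \cite[Lemma 4.4]{HZZZ}, adapted to sets that need not be convex.

\begin{lemma}\label{lem:geom}
Let $K_1,K_2\subset B_R$ be nonempty compact sets with $\dist(y,K_1)=\dist(y,K_2)$ whenever $|y|=R$. Then $\conv K_1=\conv K_2$.
\end{lemma}

\begin{proof}
Suppose that $x\in K_1\setminus\conv K_2$. Choose a unit vector $\nu$ with $(x-z)\cdot\nu>0$ for all $z\in K_2$, and choose $t>0$ so that $y:=x+t\nu$ has $|y|=R$. Every $z\in K_2$ then satisfies $|y-z|\ge(y-z)\cdot\nu>t$. By compactness, $\dist(y,K_2)>t\ge\dist(y,K_1)$, a contradiction. Hence $K_1\subset\conv K_2$, and by symmetry $K_2\subset\conv K_1$.
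\end{proof}

\subsection{Proof of Theorem \ref{th:point}}

Fix $y$ with $|y|=R$. By \eqref{rep2} and Lemma \ref{lem:key} with $a=0$ and $w=\Phi_{i\eta}(\cdot-y)$,
\begin{equation}\label{born2}
\usc(y;y,i\eta)=\int_Kfe^{\eta\varphi}\,dx+O(\eta^{-2})\int_K|f|e^{\eta\varphi}\,dx,
\end{equation}
where
\[
f(x):=\frac{q(x)}{16\pi^2|x-y|^2},\qquad\varphi(x):=-2|x-y| .
\]
As $y\notin K$, the function $f$ is integrable, has support $K$, and satisfies $f=\sigma|f|$ a.e.\ in $U$. The maximum points of $\varphi$ on $K$ are the points nearest to $y$, and these lie on $\partial K$. Theorem \ref{th:growth} gives \eqref{formula2}.

By Lemma \ref{lem:mero} and \eqref{formula2}, the data determine $\dist(y,K)$ for all $|y|=R$. By Lemma \ref{lem:geom}, they determine $\conv K$. \qed

\section{Concluding remarks}\label{sec:end}

We have obtained both uniqueness theorems of \cite{HZZZ}, together with its Paley--Wiener-type theorem. Two auxiliary results of that paper are neither used nor reproved. One is the uniform asymptotics of the total field. The other is the absence of positive exceptional wavenumbers when $\operatorname{Im}q\ge0$, which rests on Rellich's lemma and unique continuation.

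The estimates \eqref{born1} and \eqref{born2} hold for every bounded potential supported in $B_R$. Assumption (S) is needed only to prevent cancellation in the Born integral. If $q$ oscillates near $\partial K$, that integral may be smaller than our error bound, so removing the assumption would require a different argument.

\end{document}
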